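\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\topdeg}{topdeg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\m}{\mathfrak m}
\newcommand{\lto}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\begin{document}

\title{Generator degrees of local cohomology via Koszul cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
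\subjclass[2020]{13D45, 13D02, 13D07}

\begin{abstract}
Kustin, Polini, and Ulrich bounded the generator degrees of a local cohomology module of $M$ by those of a single term in an approximate resolution of $M$. We give a short proof of their theorem that uses only long exact sequences. Spectral sequences, duality, and completion are not needed. The argument embeds the space of minimal generators into a Tor module with coefficients in the Koszul cycles of the top local cohomology of the ring. It also shows that the hypotheses on the complex are needed only up to the term that appears in the bound.
\end{abstract}

\maketitle

\section{Introduction}

Suppose first that $R$ is a standard graded polynomial ring in $d$ variables over a field, with maximal homogeneous ideal $\m$, and that $C_\bullet$ is a graded free resolution of a finitely generated module $M$. Write $b_0$ for the maximal generator degree. It is classical that $C_d$ controls the top degree of $\HH^0_\m(M)$. Kustin, Polini, and Ulrich \cite{KPU} showed that the preceding term controls the generators:
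$$b_0(\HH^0_\m(M))\le b_0(C_{d-1})-d+1.$$
Their main theorem \cite[Theorem~4.3]{KPU} is much more general. It allows a graded Cohen-Macaulay ring $R$ and a complex $C_\bullet$ whose terms have large depth and whose higher homology has small dimension. If $\HH^{d-i}_\m(M)$ is finitely generated and the next $t-1$ local cohomology modules of $M=\HH_0(C_\bullet)$ vanish, it gives
$$b_0(\HH^{d-i}_\m(M))\le b_0(C_{i-t})+\Theta_t+a(R).$$
Here $\Theta_t$ is the sum of the $t$ largest degrees in a minimal homogeneous generating set of $\m$. This bound is used in \cite{KPU-BA} to find the equations of Rees algebras.

The original proof, which is the only one we know of, works with the dual complex $\Hom(C_\bullet,\omega_R)$. Two spectral sequences compare its cohomology with $\Ext^\bullet(M,\omega_R)$ \cite[Lemma~3.2]{KPU}, and local duality supplies the vanishing that they require \cite[Observation~3.5]{KPU}. It follows that a segment of the dual complex is exact, and the socle of $\Ext^i(M,\omega_R)$ is moved $t$ steps along this segment \cite[Proposition~4.1]{KPU}. The resulting Ext module is computed by a Koszul complex, and the estimate is dualized back.

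We take the $t$ steps along a different complex, namely the Koszul complex of $\m$ with coefficients in $E=\HH^d_\m(R)$. It is exact in the relevant range no matter what $M$ and $C_\bullet$ are, so there is nothing to compare. If $Z_t$ is its module of $t$-cycles, then $t$ connecting homomorphisms give an injection
$$\HH^{d-i}_\m(M)/\m\HH^{d-i}_\m(M)\hookrightarrow \Tor_{i-t}(M,Z_t).$$
This is Proposition~\ref{embed}. For $i=t$ the target is $M\otimes Z_t$, and the bound can be read off. In Theorem~\ref{main} we reduce to this case by deleting the terms $C_0,\dots,C_{i-t-1}$ one at a time. These two arguments and the standard Lemma~\ref{facts} make up the whole proof. Corollary~\ref{KPUthm} recovers the theorem of \cite{KPU} exactly as it is stated there, and Section~\ref{geom} records a consequence for sheaves on projective space.

The individual techniques have a long history. Chasing cohomology through a Koszul complex to show that multiplication maps are onto is a familiar way to prove Mumford's theorem on regularity \cite[Lecture~14]{Mu}; see \cite[Theorem~1.8.3]{L}. Nagel and Schenzel \cite{NS} extended Mumford's result to bounds for generators of local cohomology. That $\Theta_t$ should come from the Koszul complex of $\m$ is an idea of \cite{KPU}, and Proposition~\ref{embed} is our substitute for their socle embedding. The induction in Theorem~\ref{main} is the usual chase through a complex with small homology, as in Gruson, Lazarsfeld, and Peskine \cite[1.6]{GLP}; for other degree bounds from such complexes see \cite[Section~4]{CS}.

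\section{Conventions, notation, and preliminary facts}

\begin{chunk}\label{ring}
Throughout, $R$ is a non-negatively graded Noetherian Cohen-Macaulay ring of dimension $d\ge1$, and $R_0$ is local. The maximal homogeneous ideal $\m$ then has height $d$. We put $k=R/\m$. Modules and maps are graded unless we say otherwise, and $\otimes$ and $\Tor$ are taken over $R$. Local cohomology and Tor modules with a negative index are zero. Depth is measured with respect to $\m$, and the zero module has depth $\infty$ and dimension $-\infty$. For a finitely generated module $X$, one has $\HH^\ell_\m(X)=0$ if $\ell<\depth X$ or $\ell>\dim X$.
\end{chunk}

\begin{chunk}\label{degrees}
For a module $X$, let $\topdeg X=\sup\{j\mid X_j\ne0\}$, and let $b_0(X)$ be the infimum of the integers $b$ such that $X$ is generated in degrees at most $b$. Both are $-\infty$ for $X=0$. If $X$ is finitely generated, then Nakayama's lemma gives
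$$b_0(X)=\topdeg(k\otimes X).$$
We write $E=\HH^d_\m(R)$. The $a$-invariant of $R$ is the integer $a(R)=\topdeg E$.
\end{chunk}

\begin{chunk}\label{koszul}
Let $y_1,\dots,y_n$ be minimal homogeneous generators of $\m$, listed by non-increasing degree. Note that $d\le n$. Set $\Theta_t=\deg y_1+\dots+\deg y_t$ for $t\le n$, and $\Theta_t=-\infty$ for $t>n$. Let $K_\bullet$ be the Koszul complex on $y_1,\dots,y_n$, and set
$$Z_p=\ker(K_p\otimes E\lto K_{p-1}\otimes E).$$
Thus $Z_0=E$. The free module $K_t$ is generated in degrees at most $\Theta_t$, so
\begin{equation}\label{topZ}
\topdeg Z_t\le\topdeg(K_t\otimes E)\le\Theta_t+a(R).
\end{equation}
\end{chunk}

Both parts of the next lemma are well known; for the second, compare \cite[Proposition~2.1]{T}. We include the proofs.

\begin{lemma}\label{facts}
With the notation above, the following hold.
\begin{enumerate}[\rm(a)]
\item $\HH^{d-j}_\m(X)\cong\Tor_j(X,E)$ for all $j$, naturally in the module $X$.
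\item $\HH_p(K_\bullet\otimes E)=0$ for all $p<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Local cohomology commutes with direct sums and vanishes above $d$. Hence $\HH^d_\m$ is right exact and is isomorphic to $-\otimes E$. Since $R$ is Cohen-Macaulay, the functors $\HH^{d-j}_\m$ with $j>0$ vanish on free modules. They are therefore the left derived functors of $\HH^d_\m$.

(b) The grading plays no role here. Choose a regular sequence $x_1,\dots,x_d$ in $\m$. The only nonzero local cohomology module of $R/(x_1,\dots,x_j)$ is $E_j=\HH^{d-j}_\m(R/(x_1,\dots,x_j))$. So for $0\le j<d$ there is an exact sequence
$$0\lto E_{j+1}\lto E_j\xrightarrow{\ x_{j+1}\ }E_j\lto0.$$
As $\m$ annihilates Koszul homology, the connecting map $\HH_p(K_\bullet\otimes E_j)\to\HH_{p-1}(K_\bullet\otimes E_{j+1})$ is injective. Thus $\HH_p(K_\bullet\otimes E)$ embeds in $\HH_{p-d}(K_\bullet\otimes E_d)$, which is zero for $p<d$.
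\end{proof}

\section{A first bound on the generators of local cohomology}

This section concerns a single module. The approximate resolution enters in Section~\ref{complexes}.

\begin{proposition}\label{embed}
Let $M$ be a graded $R$-module, and let $i$ and $t$ be integers with $1\le t\le d$. Assume that $\HH^\ell_\m(M)=0$ for $d-i+1\le\ell\le d-i+t-1$. Then there is a homogeneous injection
$$k\otimes\HH^{d-i}_\m(M)\hookrightarrow\Tor_{i-t}(M,Z_t).$$
\end{proposition}

\begin{proof}
Let $0\le p\le t-1$. By Lemma~\ref{facts}(b), the sequence
$$0\lto Z_{p+1}\lto K_{p+1}\otimes E\lto Z_p\lto0$$
is exact. Apply $\Tor(M,-)$. Since $K_{p+1}$ is free, Lemma~\ref{facts}(a) yields the exact sequence
\begin{equation}\label{les}
K_{p+1}\otimes\HH^{d-i+p}_\m(M)\lto\Tor_{i-p}(M,Z_p)\xrightarrow{\ \delta_p\ }\Tor_{i-p-1}(M,Z_{p+1}).
\end{equation}
For $p=0$ the middle term is $\HH^{d-i}_\m(M)$, and the first map is given by the row $(y_1,\dots,y_n)$. Hence $\ker\delta_0=\m\HH^{d-i}_\m(M)$. For $1\le p\le t-1$ the first term is zero, so $\delta_p$ is injective. The composite $\delta_{t-1}\circ\dots\circ\delta_0$ induces the required injection.
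\end{proof}

\begin{corollary}\label{base}
In the situation of Proposition~{\rm\ref{embed}}, let $M$ be finitely generated.
\begin{enumerate}[\rm(a)]
\item If $i<t$, then $k\otimes\HH^{d-i}_\m(M)=0$.
\item If $i=t$, then $\topdeg(k\otimes\HH^{d-i}_\m(M))\le b_0(M)+\Theta_t+a(R)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a) the target of the injection is zero. In (b) it is $M\otimes Z_t$, whose top degree is at most $b_0(M)+\topdeg Z_t$. Now use (\ref{topZ}).
\end{proof}

\section{Bounds from an approximate resolution}\label{complexes}

\begin{setup}\label{setup}
Let $R$ be as in \ref{ring}, let
$$C_\bullet:\quad\cdots\lto C_2\xrightarrow{\ \partial_2\ }C_1\xrightarrow{\ \partial_1\ }C_0\lto0$$
be a homogeneous complex of finitely generated graded $R$-modules, and put $M=\HH_0(C_\bullet)$. It is understood that $C_j=0$ for $j<0$.
\end{setup}

\begin{theorem}\label{main}
In Setup~{\rm\ref{setup}}, let $i$ and $t$ be integers with $1\le t\le d$. Assume that
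\begin{enumerate}[\rm(1)]
\item $\HH^\ell_\m(M)=0$ for $d-i+1\le\ell\le d-i+t-1$,
\item $\dim\HH_j(C_\bullet)\le d-i+j$ for $1\le j\le i-t$, and
\item $\depth C_j\ge d-i+t+j+1$ for $0\le j\le i-t-1$.
\end{enumerate}
Then
$$\topdeg(k\otimes\HH^{d-i}_\m(M))\le b_0(C_{i-t})+\Theta_t+a(R).$$
\end{theorem}

\begin{remark}
Condition (1) is empty for $t=1$. The lower bounds in (3) never exceed $d$, so (3) holds if $C_0,\dots,C_{i-t-1}$ are maximal Cohen-Macaulay. Nothing is assumed about the depth of $C_{i-t}$ or of any later term.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
We fix $t$ and use induction on $i$. Corollary~\ref{base} settles all $i\le t$, because $b_0(M)\le b_0(C_0)$. Let $i>t$, and put $s=d-i$, $B=\im\partial_1$, and $M'=\coker\partial_2$. There are exact sequences
$$0\to B\to C_0\to M\to0\qquad\text{and}\qquad 0\to\HH_1(C_\bullet)\to M'\to B\to0.$$
Since $\depth C_0\ge s+t+1$, the first gives $\HH^{\ell+1}_\m(B)\cong\HH^\ell_\m(M)$ for $\ell\le s+t-1$. Since $\dim\HH_1(C_\bullet)\le s+1$, the second shows that $\HH^{\ell+1}_\m(M')\to\HH^{\ell+1}_\m(B)$ is surjective for $\ell\ge s$ and bijective for $\ell\ge s+1$. Therefore
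\begin{gather}
\HH^{s+1}_\m(M')\ \text{ maps onto }\ \HH^s_\m(M),\ \text{ and}\label{onto}\\
\HH^{\ell+1}_\m(M')\cong\HH^\ell_\m(M)\quad\text{for } s+1\le\ell\le s+t-1.\label{iso}
\end{gather}
Let $C'_\bullet$ be the complex with $C'_j=C_{j+1}$ for $j\ge0$. Then $\HH_0(C'_\bullet)=M'$, and $\HH_j(C'_\bullet)=\HH_{j+1}(C_\bullet)$ for $j\ge1$. This complex satisfies the hypotheses with $i-1$ in place of $i$: condition (1) follows from (\ref{iso}), and conditions (2) and (3) are among those for $C_\bullet$. By (\ref{onto}) and the induction hypothesis,
$$\topdeg(k\otimes\HH^s_\m(M))\le\topdeg(k\otimes\HH^{s+1}_\m(M'))\le b_0(C'_{i-1-t})+\Theta_t+a(R),$$
and $C'_{i-1-t}=C_{i-t}$.
\end{proof}

We now state the theorem of Kustin, Polini, and Ulrich with its original hypotheses. It is a special case of Theorem~\ref{main}, except that it also permits $t>d$. In that range it asserts that the module in question is zero.

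\begin{corollary}[{\cite[Theorem~4.3]{KPU}}]\label{KPUthm}
In Setup~{\rm\ref{setup}}, suppose that $R_0$ is a quotient of a local Gorenstein ring, and let $\omega_R$ be the graded canonical module. Let $i$ and $t$ be integers with $t\ge1$. Assume that
\begin{enumerate}[\rm(i)]
\item $\HH^\ell_\m(M)=0$ for $d-i+1\le\ell\le d-i+t-1$,
\item $\dim\HH_j(C_\bullet)\le d-i+j$ for $1\le j\le i-1$,
\item $\depth C_j\ge\min\{d,\,d-i+t+j+1\}$ for $0\le j\le i-1$, and
\item $\depth\Hom(C_j,\omega_R)\ge i-j+1$ for $i-t+1\le j\le i-1$.
\end{enumerate}
If $\HH^{d-i}_\m(M)$ is finitely generated, then
$$b_0(\HH^{d-i}_\m(M))\le b_0(C_{i-t})+\Theta_t+a(R).$$
\end{corollary}

\begin{proof}
By \ref{degrees}, the left side equals $\topdeg(k\otimes\HH^{d-i}_\m(M))$. If $t\le d$, then (i)--(iii) imply (1)--(3), since the minimum in (iii) is $d-i+t+j+1$ for $j\le i-t-1$. So Theorem~\ref{main} applies.

Let $t>d$. We check that $k\otimes\HH^{d-i}_\m(M)=0$. This is clear for $i>d$. For $i<d$ it is Corollary~\ref{base}(a) with $d$ in place of $t$. For $i=d$, take $j=0$ in (iii) and (iv). Then $\depth C_0\ge d$, while $\Hom(C_0,\omega_R)$ has depth greater than $d$ and so is zero. A nonzero maximal Cohen-Macaulay module has a nonzero $\omega_R$-dual \cite[Theorem~3.3.10]{BH}. Hence $C_0=0$ and $M=0$.
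\end{proof}

Thus the canonical module and hypothesis (iv) serve only to exclude the degenerate case $t>i=d$.

\begin{remark}
A weaker form of (i) is proposed in \cite[Remark~4.2]{KPU}, namely that $\depth\Ext^{i-p}(M,\omega_R)\ge p+2$ for $1\le p\le t-1$. By local duality it implies
\begin{equation}\label{weak}
\HH_{p+1}\big(K_\bullet\otimes\HH^{d-i+p}_\m(M)\big)=0\quad\text{for }1\le p\le t-1.
\end{equation}
Our proofs work with (\ref{weak}) in place of (1). Indeed, (\ref{weak}) passes from $M$ to $M'$ by (\ref{iso}), and Proposition~\ref{embed} needs only that $\delta_p$ be injective on $\im\delta_{p-1}$ for $1\le p\le t-1$. So let $u\in\im\delta_{p-1}$ satisfy $\delta_p(u)=0$. By (\ref{les}), $u$ is the image of some $w\in K_{p+1}\otimes\HH^{d-i+p}_\m(M)$. Since $u$ lies in $\im\delta_{p-1}$, it maps to zero in $K_p\otimes\HH^{d-i+p}_\m(M)$. Hence $w$ is a Koszul cycle, and it is a boundary by (\ref{weak}). The composite $K_{p+2}\otimes E\to K_{p+1}\otimes E\to Z_p$ is zero, so $u=0$.
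\end{remark}

\section{A geometric application}\label{geom}

As in \cite{KPU}, finite generation of the local cohomology module was used only to invoke Nakayama's lemma. Theorem~\ref{main} therefore gives information about the cohomology of coherent sheaves that need not be locally free.

\begin{corollary}\label{sheaf}
Let $R=k[x_1,\dots,x_d]$ be standard graded, let $C_\bullet$ be a complex of free modules as in Setup~{\rm\ref{setup}}, and let $\mathcal F$ be the sheaf on $\mathbb P^{d-1}_k$ associated to $M$. Fix $q$ with $1\le q\le d-2$. Assume that the sheaf associated to $\HH_j(C_\bullet)$ has support of dimension at most $q+j$ for $1\le j\le d-q-2$. Then the multiplication map
$$R_1\otimes_k\HH^q(\mathcal F(\nu-1))\lto\HH^q(\mathcal F(\nu))$$
is surjective for all $\nu>b_0(C_{d-q-2})-d+1$.
\end{corollary}

\begin{proof}
The cokernel is the component of degree $\nu$ of $k\otimes\HH^{q+1}_\m(M)$. Apply Theorem~\ref{main} with $i=d-q-1$ and $t=1$, noting that $\Theta_1=1$ and $a(R)=-d$.
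\end{proof}

\begin{example}
The bound is sharp for every $q$. Take $C_j=K_{q+1+j}$ for $j\ge0$, so that $\mathcal F=\Omega^q$ and $C_{d-q-2}=K_{d-1}$. Corollary~\ref{sheaf} gives surjectivity for $\nu>0$. It fails for $\nu=0$, because $\HH^q(\Omega^q(-1))=0$ and $\HH^q(\Omega^q)=k$.
\end{example}

\end{document}
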